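\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\tth}{\widetilde\theta}
\newcommand{\hth}{\widehat\theta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Trimmed $\ell_1$ Penalty without Incoherence:\\
Local Minima and the Exact Sample Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
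We describe the local minima of $M$-estimators whose $\ell_1$ penalty exempts the
$h$ largest coordinates. Yun, Zheng, Yang, Lozano and Aravkin showed that, under an
incoherence condition, every local minimum ranks the $k$ relevant variables above
all others. They conjectured that this condition can be relaxed. We remove it for
$h\ge k$, and we show that their zero-pattern guarantee fails without it for $h<k$.
At $h=k$ the oracle estimator is the only stationary point, with no side constraint
on the parameter. We then find the exact sample size at which bad local minima
disappear. For a standard Gaussian design with $h\asymp k$, $k\to\infty$ and $k=o(p)$,
it is $2e^{W(h/k)}k\log(p/k)$, where $W$ is the Lambert function. This is about
$3.53\,k\log(p/k)$ at $h=k$, whereas incoherence needs order $k^2$ samples. Below the
threshold, a signal with equal magnitudes produces a local minimum whose $h$ largest
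entries miss almost all of the support, for every penalty level and even without noise.
\end{abstract}

\section{Introduction}

A parameter with $p$ coordinates can be estimated from $n\ll p$ observations if only
$k$ of the coordinates are nonzero, and one often needs to know which ones they are.
Among \emph{convex} methods, the Lasso \citep{Tib96} identifies them only when the
design is incoherent \citep{Wai09}. For standard Gaussian designs and $k=o(p)$, its
sample size is known with the exact constant. Signed support recovery takes
$2k\log(p-k)$ observations \citep{Wai09}, and noiseless $\ell_1$ minimization takes
$2k\log(p/k)$ \citep{DT09}.

\emph{Non-convex} penalties such as SCAD and MCP \citep{FL01,CHZ10} do not need
incoherence, but they can create bad local minima. \citet{LW17} exclude these once
$n\gtrsim k\log p$, provided that the parameter is confined to an $\ell_1$ ball and the
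concavity of the penalty is dominated by the curvature of the loss. \citet{FZ19} need
only a restricted eigenvalue condition on the design, for a particular class of local
solutions. For best subset selection, \citet{GZ17} place the disappearance of bad
local minima at order $k\log p$, between two unspecified constants. We know of no
non-convex penalty for which the constant has been determined.

This paper concerns the trimmed $\ell_1$ penalty \citep{GTT18,BCM17,LL18}. Its local
minima were analyzed by \citet{Yun19}. Their main theorem assumes strict dual
feasibility for \emph{every} choice of $h$ unpenalized coordinates. In linear regression
they obtain this from an incoherence condition, and they conjecture that the condition
can be relaxed as it can for SCAD and MCP. The later bounds of \citet{ABN21} avoid
incoherence, but they apply to points whose objective is no larger than that of the
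truth, and so they do not cover all local minima.

\vskip4pt\noindent{\bf Contributions:}
\begin{itemize}
\item For general convex losses and $h\ge k$, we show without incoherence that each
local minimum is the unpenalized fit on a superset of the true support. At $h=k$ there
is a single stationary point (Theorem~\ref{thm:supp}).

\item For every $h$, we bound the distance from any stationary point to the oracle
estimator. For strong signals the bound grows with $\sqrt{|h-k|}$, in place of
$\sqrt{\max\{h,k\}}$ (Theorem~\ref{thm:l2}).

\item In linear regression we settle the conjecture of \citet{Yun19}. Incoherence can
be dropped for $h\ge k$ (Corollary~\ref{cor:ls}) and cannot be dropped for $h<k$
(Proposition~\ref{prop:under}).

\item Our main result, Theorem~\ref{thm:sharp}, gives the number of Gaussian
observations that is necessary and sufficient for all local minima to recover the
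support, including the constant and its dependence on $h$.
\end{itemize}

\section{Trimmed Regularization and Its Local Minima}\label{sec:setup}

Let $\cL$ be a convex loss on an open convex set $\Omega\subseteq\R^p$. For $\lambda>0$
and an integer $h\ge0$, the program is
\begin{equation}\label{eq:prog}
\min_{\theta\in\Omega}\ \cL(\theta)+\lambda\cR(\theta;h),
\qquad \cR(\theta;h):=\min_{|T|=h}\|\theta_{T^c}\|_1 .
\end{equation}
The letter $T$ always denotes a set of $h$ coordinates. We call $T$ a \emph{top set} of
$\theta$ if it attains the minimum in $\cR(\theta;h)$, that is, if
$|\theta_i|\ge|\theta_j|$ for all $i\in T$ and $j\notin T$. The objective is the pointwise
minimum of the convex functions
\[
F_T(\theta):=\cL(\theta)+\lambda\|\theta_{T^c}\|_1 .
\]
A top set of a point close enough to $\theta$ is also a top set of $\theta$. Therefore
\begin{equation}\label{eq:locmin}
\theta\text{ is a local minimum of \eqref{eq:prog}}
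\iff \theta\text{ minimizes }F_T\text{ for each of its top sets }T.
\end{equation}
Following \citet{Yun19}, we call $\tth$ \emph{stationary} if there is a $w$ that minimizes
$\sum_jw_j|\tth_j|$ over $\{w\in[0,1]^p:\sum_jw_j=p-h\}$ and for which $\tth$ minimizes
$\cL(\theta)+\lambda\sum_jw_j|\theta_j|$. Local minima are stationary by \eqref{eq:locmin}.

\paragraph{Example: Sparse linear models.}
Our running example has a design $X\in\R^{n\times p}$ with columns $X_j$, and
\begin{equation}\label{eq:ls}
y=X\theta^*+\eps,\qquad \cL(\theta)=\frac1{2n}\|y-X\theta\|_2^2,\qquad
\Gamma:=\frac{X^\top X}{n},\qquad\Omega=\R^p .
\end{equation}

\paragraph{Relationship with partial $\ell_1$ minimization.}
Minimizing a single $F_T$ is sparse recovery with a prior guess $T$ of the support. That
problem is governed by truncated or weighted null space properties \citep{WY10,MS17},
and the cone \eqref{eq:cone} below is a noisy version of theirs. In \eqref{eq:prog} the
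guess is chosen by the data, so all sets $T$ must be handled at once. The worst of them
determines the constant in Theorem~\ref{thm:sharp}.

\paragraph{Relationship with best subset selection.}
For large $\lambda$, problem \eqref{eq:prog} with the loss \eqref{eq:ls} is best subset
selection, and every least squares fit on $h$ columns with $h$ nonzero coefficients is a
local minimum \citep{ABN21}. A guarantee for all local minima therefore needs $\lambda$ to
be small relative to the signal. Conversely, a lower bound on the sample size has to
exhibit bad local minima for arbitrarily small $\lambda$.

\section{Statistical Guarantees without Incoherence}

The target $\theta^*$ has support $S$ of size $k\ge1$, with $k+h<p$, and
$\theta^*_{\min}:=\min_{j\in S}|\theta_j^*|$. We say that $\theta$ \emph{ranks the support
correctly} if $|\theta_{j}|>|\theta_{j'}|$ for all $j\in S$ and $j'\notin S$. For
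$A\supseteq S$, let $\hth^A$ minimize $\cL$ over the points of $\Omega$ supported on $A$.
Thus $\hth^S$ is the \emph{oracle estimator}. For $\xi\in[0,1)$ define the cone
\begin{equation}\label{eq:cone}
\cC(\xi):=\bigcup_{|T|=h}\Big\{\Delta:\ \|\Delta_{(S\cup T)^c}\|_1\le
\|\Delta_{S\setminus T}\|_1+\xi\|\Delta_{S^c}\|_1\Big\}.
\end{equation}
Given $\xi$ and $\kappa>0$, we use two conditions on a set $A\supseteq S$.
\begin{enumerate}[label=\textbf{(C-\arabic*)},leftmargin=1.5cm]
\item $\cL$ is convex and differentiable, and $\hth^A$ exists.
\item {\bf (Restricted curvature)}
$\ip{\nabla\cL(\hth^A+\Delta)-\nabla\cL(\hth^A)}{\Delta}\ge\kappa\|\Delta\|_2^2$ for all
$\Delta\in\cC(\xi)$ with $\hth^A+\Delta\in\Omega$ and
$\|\Delta\|_2\le2\lambda\sqrt{k+h}/\kappa$.
\end{enumerate}
For $\xi\le1/2$, the inequality in \eqref{eq:cone} gives
$\|\Delta_{(S\cup T)^c}\|_1\le2\|\Delta_{S\cup T}\|_1$, and hence
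\begin{equation}\label{eq:l1l2}
\|\Delta\|_1\le3\sqrt{k+h}\,\|\Delta\|_2\qquad\text{on }\cC(\xi).
\end{equation}
\citet{Yun19} assume the restricted strong convexity bound
$\kappa_l\|\Delta\|_2^2-\tau_1\frac{\log p}{n}\|\Delta\|_1^2$. Taken at the base point
$\hth^A$, that bound implies (C-2) with $\xi=1/2$ and $\kappa=\kappa_l/2$ once
$n\ge18\tau_1(k+h)\log p/\kappa_l$. For least squares the base point plays no role.

Our first theorem identifies the local minima when $h\ge k$. The idea is that a relevant
coordinate can be penalized only if an irrelevant one has overtaken it. The two errors
then add up to a whole signal entry, which the curvature of the loss does not allow.
This kind of matching is familiar from hard thresholding \citep{Fou11}. Charging the
penalty on strong coordinates to the estimation error goes back to \citet{TZ10}.

\begin{theorem}\label{thm:supp}
Let $h\ge k$, and let \textup{(C-1)} and \textup{(C-2)} hold for every $A$ in
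$\cA:=\{A\supseteq S:|A|=h\}$. Put $b:=\max_{A\in\cA}\|\hth^A-\theta^*\|_\infty$ and assume that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\|\nabla\cL(\hth^A)\|_\infty\le\xi\lambda$ for every $A\in\cA$;
\item $\theta^*_{\min}>b+\max\{b,\,2\lambda/\kappa\}$.
\end{enumerate}
Then:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Every local minimum $\tth$ of \eqref{eq:prog} equals $\hth^A$ for some $A\in\cA$.
In particular it ranks the support correctly, has at least $p-h$ zero entries, and
satisfies $\|\tth-\theta^*\|_\infty\le b$.
\item Conversely, each $\hth^A$ with $A\in\cA$ and $h$ nonzero entries is a local minimum.
\item If $h=k$, the oracle estimator $\hth^S$ is the only stationary point.
\end{enumerate}
\end{theorem}

\paragraph{Remarks.}
Part (1) contains the conclusions of \citet[Theorem 1]{Yun19} for $h\ge k$. Condition (a)
is their strict dual feasibility, required only for the sets $T$ that contain $S$. For
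these sets the dual vector is pure noise: in \eqref{eq:ls} it vanishes when $\eps=0$,
whatever the design. The remaining sets are the ones that force incoherence, and we need
no dual condition on them. In (b), $1/\kappa$ takes the place of the $\ell_\infty$
operator norm of an inverse Hessian block. Unlike the uniqueness theorem of
\citet{LW17}, part (3) has no constraint on $\|\theta\|_1$ and no concavity parameter to
tune against $\kappa$.

The factor $2$ in (b) cannot be lowered uniformly in $\xi$. Take $k=h=1$,
$\theta^*=(\mu,0,0)$ and $\cL(\theta)=\frac\kappa2\|\theta-(\mu,\xi\lambda/\kappa,0)\|_2^2$,
so that $b=0$. Then $(\mu-\lambda/\kappa,\,\xi\lambda/\kappa,\,0)$ is a wrongly ranked local
minimum whenever $\lambda/\kappa<\mu<(1+\xi)\lambda/\kappa$.

\medskip
The next result allows any $h$, and its error bound needs no lower bound on the signal.

\begin{theorem}\label{thm:l2}
Let \textup{(C-1)} and \textup{(C-2)} hold for $A=S$, and let
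$\|\nabla\cL(\hth^S)\|_\infty\le\xi\lambda$. Let $k_0$ be the number of $j\in S$ with
$|\hth^S_j|<4\lambda/\kappa$. Then every stationary point $\tth$ satisfies
\[
\|\tth-\hth^S\|_2\le\frac\lambda\kappa\sqrt{|h-k|+2k_0}.
\]
If $\min_{j\in S}|\hth_j^S|>\frac\lambda\kappa\max\{4,\sqrt{2|h-k|}\}$, then $\tth$ also ranks the
support correctly.
\end{theorem}

\paragraph{Remarks.}
In linear regression with noise level $\sigma$, $\kappa\asymp1$,
$\lambda\asymp\sigma\sqrt{\log p/n}$ and $k_0=0$, the squared error is of order
$\sigma^2(k+|h-k|\log p)/n$. The bound of \citet[Theorem 2]{Yun19} is of order
$\sigma^2\max\{k,h\}\log p/n$. Similar gains from strong signals are known for particular
solutions of concave penalized regression \citep{TZ10,FZ19}. Here they hold at every
stationary point.

\subsection{Sparse Linear Regression}

Write $\|M\|_{\infty\to\infty}$ for the largest $\ell_1$ norm of a row of $M$.

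\begin{corollary}\label{cor:ls}
In \eqref{eq:ls}, let $X$ be fixed, with $\max_j\Gamma_{jj}\le1$ and
$\Delta^\top\Gamma\Delta\ge\kappa\|\Delta\|_2^2$ on $\cC(1/2)$. Let the $\eps_i$ be independent
with $\E e^{t\eps_i}\le e^{\sigma^2t^2/2}$ for all $t$. Put $\nu:=2\sigma\sqrt{\log p/n}$ and
assume $\theta^*_{\min}\ge3\lambda/\kappa$. In each of the following cases, the conclusions of
Theorem~\ref{thm:supp} hold with probability at least $1-2/p$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $h=k$ and $\lambda\ge2\nu$. In this case $b\le\nu/\sqrt\kappa$.
\item $h>k$, $\|(\Gamma_{UU})^{-1}\|_{\infty\to\infty}\le c_\infty$ for all $U=S\cup T$, and
$\lambda\ge2c_\infty\nu$. In this case $b\le c_\infty\nu$.
\end{enumerate}
\end{corollary}

\paragraph{Remarks.}
\citet[Corollary 1]{Yun19} assume both the bound $c_\infty$ and the incoherence
condition\footnote{They print the first bound for $(\Gamma^{-1})_{UU}$. Since $\Gamma$ is singular
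for $p>n$, we read it as a bound on $(\Gamma_{UU})^{-1}$, the matrix that appears in their theorem.}
\begin{equation}\label{eq:incoh}
\max_{U=S\cup T}\ \|\Gamma_{U^cU}(\Gamma_{UU})^{-1}\|_{\infty\to\infty}<1 .
\end{equation}
Corollary~\ref{cor:ls} removes \eqref{eq:incoh} for all $h\ge k$, and at $h=k$ it removes
$c_\infty$ as well. For $h<k$ they conclude that every local minimum vanishes on $S^c$.
That conclusion does not survive the removal of \eqref{eq:incoh}, however strong the
signal is.

\begin{proposition}\label{prop:under}
Let $h<k$, $1\le r\le k-h$, $n\ge p$ and $\eps=0$. There is a design with
$\max_j\Gamma_{jj}\le1$ and all eigenvalues of $\Gamma$ in $[1/30,6/5]$ that has the following
property. For all $\lambda>0$ and $\mu\ge25\lambda$, some $\theta^*$ with $\theta^*_{\min}=\mu$
admits a local minimum $\tth$ with
\[
\|\tth_{S^c}\|_\infty\ge5\lambda\sqrt r\qquad\text{and}\qquad\min_{j\in S}|\tth_j|<\mu .
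\]
For $r=1$ this design has $c_\infty\le35$.
\end{proposition}

Taking $r=k-h$ shows that, for $h<k$, the factor $\sqrt{|h-k|}$ is needed in both parts of
Theorem~\ref{thm:l2}.

\subsection{The Exact Sample Size for Gaussian Designs}

Let $W$ be the Lambert function, defined on $[0,\infty)$ by $W(x)e^{W(x)}=x$, and set
\[
n^*:=2\,e^{W(h/k)}\,k\log(p/k).
\]

\begin{theorem}\label{thm:sharp}
In \eqref{eq:ls}, let $X$ have independent $N(0,1)$ entries and let
$\eps\sim N(0,\sigma^2I_n)$ be independent of $X$, with $\sigma\ge0$. Let $k\to\infty$,
$p/k\to\infty$ and $h/k\to\eta\in[0,\infty)$, and fix $\omega\in(0,1/2)$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Let $n\ge(1+\omega)n^*$. There is a constant $C=C(\omega,\eta)$ such that, with
probability tending to one, the following hold for all $\lambda>0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $h\ge k$, $\lambda\ge C\sigma\big(\sqrt{\log p/n}+(h-k)\log p/n\big)$ and
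$\theta^*_{\min}\ge C\lambda$, then all conclusions of Theorem~\ref{thm:supp} hold, with
$b\le\lambda$.
\item For any $h$, if $\lambda\ge C\sigma\sqrt{\log p/n}$ and
$\theta^*_{\min}\ge C\lambda\sqrt{1+|h-k|}$, then every stationary point ranks the support
correctly.
\end{enumerate}
\item Let $\omega n^*\le n\le(1-\omega)n^*$ and $\eta>0$, and let the nonzero entries of
$\theta^*$ share one arbitrary magnitude. With probability tending to one, for every
$\lambda>0$ there is a local minimum each of whose top sets contains fewer than
$\omega\min\{h,k\}$ elements of $S$.
\end{enumerate}
\end{theorem}

\paragraph{Remarks.}
At $h=k$ the threshold is
\[
n^*=\frac{2}{W(1)}\,k\log(p/k)=3.526\ldots\times k\log(p/k).
\]
Above it, a signal of size $\sigma\sqrt{\log p/n}$, up to a constant, makes the oracle
estimator the only stationary point for a suitable $\lambda$. Below it, no choice of
$\lambda$ and no signal-to-noise ratio removes the bad local minima.

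On the same design, \eqref{eq:incoh} requires $n\gtrsim k^2$. Indeed, given $X_U$, a row of
the matrix in \eqref{eq:incoh} has law $N(0,(X_U^\top X_U)^{-1})$, so its $\ell_1$ norm is at
least of order $k/\sqrt n$. If $h=k=p^\alpha$ with $\alpha>1-W(1)\approx0.433$, then $n^*$ is
also smaller than the Lasso's support recovery threshold $2k\log(p-k)$. As $h/k\to0$ it
tends to the threshold of \citet{DT09}.

The order $k\log(p/k)$ is already attained by a two-step selector \citep{NT20}.
Theorem~\ref{thm:sharp} makes a different claim: it covers \emph{all} local minima, and
hence any method that finds one from any starting point. Part (2) does not exclude that a
well initialized method succeeds below $n^*$.

The Lambert function arises as follows. Put $\rho=2k\log(p/k)/n$. The best $h$ irrelevant
columns leave a fraction $e^{-\rho h/k}$ of $\|y\|_2^2$ unexplained. The relevant columns stand
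out against this residual exactly when that fraction exceeds $\rho$. The equation
$e^{-\rho h/k}=\rho$ is equivalent to $n=n^*$.

\section{Concluding Remarks}

Trimming at least $k$ coordinates removes the need for incoherence, and trimming fewer
does not. On Gaussian designs, making every local minimum correct costs exactly a factor
$e^{W(h/k)}$ in sample size over noiseless $\ell_1$ minimization. We have not optimized the
constants in the signal strength conditions of Theorem~\ref{thm:sharp}. The exact threshold
for correlated designs, and for $k$ proportional to $p$, remains open.

\section*{Supplementary Materials}

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:supp}}

We compare the point under study with an unpenalized fit.

\begin{lemma}\label{lem:basic}
Let $S\subseteq A\subseteq S\cup T$. Let \textup{(C-1)} and \textup{(C-2)} hold for $A$, and let
$\|\nabla\cL(\hth^A)\|_\infty\le\xi\lambda$. Suppose that $\tth\in\Omega$ and $\Delta:=\tth-\hth^A$ satisfy
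\begin{equation}\label{eq:first}
\ip{\nabla\cL(\tth)}{\Delta}\le\lambda\big(\|\hth^A_{T^c}\|_1-\|\tth_{T^c}\|_1\big).
\end{equation}
Then
\begin{equation}\label{eq:basic}
\|\Delta\|_2^2\le\frac\lambda\kappa\big(\|\Delta_{S\setminus T}\|_1+\|\Delta_{T\setminus A}\|_1\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $N=(S\cup T)^c$ and $D=\ip{\nabla\cL(\tth)-\nabla\cL(\hth^A)}{\Delta}$. We have
$T^c=(S\setminus T)\cup N$ and $A^c=(T\setminus A)\cup N$. The vector $\hth^A$ vanishes on $N$, and
$\nabla\cL(\hth^A)$ vanishes on $A$. Convexity and \eqref{eq:first} give
\[
0\le D\le\lambda\big(\|\Delta_{S\setminus T}\|_1-\|\Delta_N\|_1+\xi\|\Delta_{A^c}\|_1\big)
\le\lambda\big(\|\Delta_{S\setminus T}\|_1+\|\Delta_{T\setminus A}\|_1\big).
\]
Since $A^c\subseteq S^c$, the first two inequalities show that $\Delta\in\cC(\xi)$. The last one
shows that $D\le\lambda\sqrt{k+h}\,\|\Delta\|_2$.

Let $r_0=2\lambda\sqrt{k+h}/\kappa$. If $\|\Delta\|_2>r_0$, apply (C-2) to $r_0\Delta/\|\Delta\|_2$. The
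directional derivative of $\cL$ is nondecreasing along a ray, so $D\ge\kappa r_0\|\Delta\|_2$, a
contradiction. Hence (C-2) applies to $\Delta$ itself, and $D\ge\kappa\|\Delta\|_2^2$.
\end{proof}

Inequality \eqref{eq:first} is available in two situations.
\begin{enumerate}[label=(\roman*)]
\item If $\tth$ is a local minimum, it holds for every top set $T$ and every $A$, because $\tth$
minimizes $F_T$.
\item If $\tth$ is stationary, it holds for $A=S$ and some top set $T$. Indeed, the weights $w$
satisfy $\ip{\nabla\cL(\tth)}{\Delta}\le\lambda\sum_jw_j(|\hth^S_j|-|\tth_j|)$. The vertices of the
weight polytope are the vectors $\mathbf 1_{T^c}$, so the optimal $w$ is a convex combination of
those for which $T$ is a top set. The right side is linear in $w$, so one of these vertices also
satisfies the inequality.
\end{enumerate}
If $T$ is a top set of $\tth$, then any $j\in S\setminus T$ and $j'\in T\setminus A$ satisfy
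\begin{equation}\label{eq:pair}
|\Delta_j|+|\Delta_{j'}|\ge|\hth^A_j|-|\tth_j|+|\tth_{j'}|\ge|\hth_j^A| .
\end{equation}

Now let $\tth$ be a local minimum with top set $T$. Form $A\in\cA$ by adding to $S$ any $h-k$
elements of $T\setminus S$. The sets $S\setminus T$ and $T\setminus A$ then have the same size, and we
match them in pairs $(j,j')$. By (b) and \eqref{eq:pair}, $|\Delta_j|+|\Delta_{j'}|>2\lambda/\kappa$ for each
pair. Hence
\[
\Delta_j^2+\Delta_{j'}^2\ge\tfrac12\big(|\Delta_j|+|\Delta_{j'}|\big)^2
>\frac\lambda\kappa\big(|\Delta_j|+|\Delta_{j'}|\big).
\]
If there were a pair, summing over all pairs would contradict \eqref{eq:basic}. So both sets
are empty, and \eqref{eq:basic} gives $\tth=\hth^A$. The ranking is correct because
$\theta^*_{\min}>2b$. This proves (1).

If $\hth^A$ has $h$ nonzero entries, its only top set is $A$, and it minimizes $F_A$ by (a). So (2)
follows from \eqref{eq:locmin}. If $h=k$, then $\cA=\{S\}$, and by (ii) the argument for (1)
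applies to every stationary point. By (b), $\hth^S$ has $k$ nonzero entries, so it is stationary
by (2). This proves (3). \qed

\subsection{Proof of Theorem~\ref{thm:l2}}

Take $A=S$ and a top set $T$ as in (ii), and put $s=\lambda/\kappa$. Match $S\setminus T$ with
$T\setminus S$ as far as possible. This leaves $|h-k|$ indices unmatched. For a pair $(j,j')$ with
$|\hth_j^S|\ge4s$, inequality \eqref{eq:pair} gives
\[
s\big(|\Delta_j|+|\Delta_{j'}|\big)\le\tfrac14\big(|\Delta_j|+|\Delta_{j'}|\big)^2
\le\tfrac12\big(\Delta_j^2+\Delta_{j'}^2\big).
\]
At most $|h-k|+2k_0$ indices remain, and for each of them $s|\Delta_j|\le\frac12(\Delta_j^2+s^2)$.
Thus \eqref{eq:basic} yields
$\|\Delta\|_2^2\le\frac12\|\Delta\|_2^2+\frac12s^2(|h-k|+2k_0)$, which is the error bound.

Under the additional assumption, $k_0=0$. For $j\in S$ and $j'\notin S$ we then have
$|\tth_j|-|\tth_{j'}|\ge|\hth_j^S|-\sqrt2\|\Delta\|_2>0$. \qed

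\subsection{Proof of Corollary~\ref{cor:ls}}

Vectors supported on $U=S\cup T$ lie in $\cC(\xi)$ for every $\xi$. Hence $\Gamma_{UU}\succeq\kappa I$, and
$\kappa\le1$. Let $P_A$ be the orthogonal projector onto the span of the columns in $A$. For
$A\supseteq S$ with $X_A$ of full column rank, the partial regression formulas read
\begin{equation}\label{eq:partial}
\nabla_j\cL(\hth^A)=-\frac{X_j^\top(I-P_A)\eps}{n}\quad(j\notin A),\qquad
\hth^A_j-\theta_j^*=\frac{X_j^\top(I-P_{A\setminus j})\eps}{\|(I-P_{A\setminus j})X_j\|_2^2}\quad(j\in A).
\end{equation}

(a) For $A=S$, the $p$ variables in \eqref{eq:partial} are sub-Gaussian, with parameters
$\sigma/\sqrt n$ and $\sigma/\sqrt{\kappa n}$ respectively. By a union bound, with probability at least
$1-2/p$ we have $\|\nabla\cL(\hth^S)\|_\infty\le\nu$ and $b\le\nu/\sqrt\kappa$.

(b) With probability at least $1-2/p$ we have $\|X^\top\eps/n\|_\infty\le\nu$. On this event
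\[
\|\hth^U-\theta^*\|_\infty=\|(\Gamma_{UU})^{-1}X_U^\top\eps/n\|_\infty\le c_\infty\nu
\qquad\text{for all }U=S\cup T .
\]
In particular $b\le c_\infty\nu$. For $A\in\cA$ and $j\notin A$, the set $U=A\cup\{j\}$ also has this form:
take $T$ to be $U$ with one element of $S$ removed. Comparing the two formulas in
\eqref{eq:partial} gives $|\nabla_j\cL(\hth^A)|\le\Gamma_{jj}|\hth^U_j|\le c_\infty\nu$.

In both cases the gradients are at most $\lambda/2$ and $b\le\lambda/(2\kappa)$. So Theorem~\ref{thm:supp}
applies with $\xi=1/2$. \qed

\subsection{Proof of Proposition~\ref{prop:under}}

Let $S=\{1,\dots,k\}$ and let $e_1,\dots,e_p\in\R^n$ be orthonormal. Put
\[
X_j=\sqrt{n/5}\;e_j\quad(j\ne k+1),\qquad
X_{k+1}=\sqrt{n/5}\,\Big(e_{k+1}+\frac2{\sqrt r}\sum_{j\le r}e_j\Big).
\]
The eigenvalues of $5\Gamma$ belong to $\{1,3\pm2\sqrt2\}$. For $r=1$, the only nontrivial block of $5\Gamma$
is $\left(\begin{smallmatrix}1&2\\2&5\end{smallmatrix}\right)$, with inverse
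$\left(\begin{smallmatrix}5&-2\\-2&1\end{smallmatrix}\right)$. Hence $c_\infty\le35$.

Let $T=\{k-h+1,\dots,k\}$. Let $\theta^*$ equal $\mu+10\lambda\sqrt r$ on $T$ and $\mu$ on $S\setminus T$.
Define $\tth=\theta^*+5\lambda v$, where
\[
v_j=\frac2{\sqrt r}-5\quad(j\le r),\qquad v_j=-1\quad(r<j\le k-h),\qquad v_{k+1}=2\sqrt r-1,
\]
and $v_j=0$ otherwise. Direct multiplication shows that $\nabla\cL(\tth)=5\lambda\Gamma v$ equals
$-\lambda$ on $(S\setminus T)\cup\{k+1\}$ and vanishes elsewhere. The entries of $\tth$ on that set are
positive, so $\tth$ minimizes $F_T$. Its only top set is $T$, so it is a local minimum. Finally,
$\tth_{k+1}\ge5\lambda\sqrt r$ and $0<\tth_1<\mu$. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}: a bound common to both parts}

From now on $k$ is large, and ``w.h.p.'' means with probability tending to one. Put
\[
\ell:=2\log(p/k),\qquad\rho:=k\ell/n,\qquad q:=e^{-h\ell/n}=e^{-\rho h/k},\qquad
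\rho^*:=k\ell/n^*=e^{-W(h/k)}.
\]
In both parts of the theorem, $n\ge\omega k\ell$ and $\ell\to\infty$. Hence
\[
k+h=o(n),\qquad\log p=o(n),\qquad h\ell=O(n).
\]
Since $e^{-\rho^*h/k}=\rho^*$, we have
\begin{equation}\label{eq:sides}
n\ge(1+\omega)n^*\ \Rightarrow\ q\ge\rho^*\ge(1+\omega)\rho,\qquad
n\le(1-\omega)n^*\ \Rightarrow\ q\le\rho^*\le(1-\omega)\rho .
\end{equation}
We use the following standard facts.
\begin{enumerate}[label=(F\arabic*),leftmargin=1.2cm]
\item If $f$ is an $L$-Lipschitz function of a standard Gaussian vector, each of the events
$\pm(f-\E f)\ge t$ has probability at most $e^{-t^2/(2L^2)}$ \citep{Led01}.
\item The singular values of an $n\times s$ standard Gaussian matrix with $s\le n$ lie within
$\sqrt s+t$ of $\sqrt n$, with probability at least $1-2e^{-t^2/2}$ \citep{DS01}.
\item A centered Gaussian vector $Z$ satisfies
$\PP(\max_j|Z_j|\le t)\ge\prod_j\PP(|Z_j|\le t)$ \citep{Sid67}.
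\item Among closed subsets of the unit sphere of $\R^n$ with a given measure, caps have the
smallest angular neighborhoods \citep[L\'evy's inequality; see][]{Led01}. A cap of radius
$\psi\le\pi/2$ has normalized measure at most $\sin^{n-1}\psi$, as one sees by substituting
$\sin t=s\sin\psi$ in $\int_0^\psi\sin^{n-2}t\,dt$.
\item For $\beta\le1$, the unit sphere of $\R^s$ has a $\beta$-net of size at most $(3/\beta)^s$.
Chernoff's bound gives $\PP(\chi_n^2\le t^2n)\le(t\sqrt e)^n$. Also
$\PP(\chi^2_r\ge2r+3x)\le e^{-x}$ \citep{LM00}.
\end{enumerate}

The next lemma limits what irrelevant columns can explain when some of them are
unpenalized. It is the source of the exact constant. The use of (F3) to show that an
intersection of slabs is large follows \citet{Glu89}.

\begin{lemma}\label{lem:key}
Let $G$ be a standard Gaussian matrix with $n$ rows and at most $p$ columns. Let
$V\subseteq\R^n$ be a subspace of dimension at most $k+h+1$ that is independent of $G$. For each
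$\delta\in(0,1)$ there is $c>0$ such that, with probability at least $1-e^{-cn}$,
\[
\|v-Gx\|_2+\sqrt\ell\,\|x_{B^c}\|_1\ge\big(e^{-|B|\ell/(2n)}-\delta\big)\|v\|_2
\]
for all $v\in V$, all $x$, and all sets $B$ of at most $h$ columns.
\end{lemma}

\begin{proof}
Let
\[
K_B:=\{u\in\R^n:\ \|u\|_2\le1,\ G_B^\top u=0,\ \|G^\top u\|_\infty\le\sqrt\ell\}.
\]
For $u\in K_B$, the left side of the claim is at least $\ip{u}{v-Gx}+\ip{G^\top u}{x}=\ip uv$. So it
suffices to find, for each $B$ and each unit $v\in V$, a point $u\in K_B$ with
$\ip uv\ge e^{-|B|\ell/(2n)}-\delta$.

Put $\beta=\delta/4$ and $\alpha=\beta^2/8$. By rotation invariance, we may take $V$ to be a uniformly
random rotation of a fixed subspace. We condition on $G$ and assume that
$\max_j\|G_j\|_2\le(1+\alpha)\sqrt n$. This fails with probability at most $pe^{-\alpha^2n/2}$.

\emph{Step 1: $K_B$ is close to a sizable part of the sphere.} Let $\Pi$ project onto the orthogonal
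complement of the columns of $G_B$. For $g\sim N(0,I_n)$ put $u=\Pi g/((1+\alpha)\sqrt n)$. Each
$G_j^\top u$ is a centered Gaussian with variance at most one. By (F3),
\[
\PP\big(\|G^\top u\|_\infty\le\sqrt\ell\big)\ge(1-e^{-\ell/2})^p=(1-k/p)^p\ge e^{-2k}.
\]
Since $h=o(n)$, the bounds $\|g\|_2\le(1+\alpha)\sqrt n$ and $\|\Pi g\|_2\ge(1-\alpha)\sqrt n$ fail with
probability exponentially small in $n$. Since $k=o(n)$, all three events hold together with
probability at least $e^{-2k}/2$. When they do, $u\in K_B$ and
\[
\ip{u}{g/\|g\|_2}\ge(1-\alpha)^2/(1+\alpha)^2\ge1-4\alpha ,
\]
so $u$ is within $\sqrt{8\alpha}=\beta$ of $g/\|g\|_2$. Thus the set $E_B$ of unit vectors within distance
$\beta$ of $K_B$ has measure at least $e^{-2k}/2$.

\emph{Step 2: isoperimetry.} For large $k$ we have $e^{-2k}/2\ge\cos^{n-1}\beta$, so $E_B$ has at least
the measure of a cap of radius $\pi/2-\beta$. Define $\phi\in(0,\pi/2)$ by
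$\cos\phi=e^{-|B|\ell/(2n)-\beta}$. By (F4), a uniform unit vector $z$ lies within angle $\phi+\beta$ of
$E_B$, except with probability at most
\[
\cos^{n-1}\phi=O(1)\,(k/p)^{|B|}e^{-\beta n}.
\]
When it does, some $u\in K_B$ satisfies $\ip uz\ge\cos\phi-2\beta$.

\emph{Step 3: union bound.} Apply Step 2 to every $B$ and to every point of a $\beta$-net of the unit
sphere of $V$, rotated together with $V$. Since $\sum_B(k/p)^{|B|}\le(1+k/p)^p\le e^k$, the total failure
probability is at most
\[
O(1)\,(3/\beta)^{k+h+1}e^{k-\beta n}=e^{-\beta n+o(n)}.
\]
Otherwise, each unit $v\in V$ and each $B$ admit $u\in K_B$ with
$\ip uv\ge\cos\phi-3\beta\ge e^{-|B|\ell/(2n)}-4\beta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}, part (1)}

Constants in this subsection depend only on $\omega$ and $\eta$. Since $\rho^*\to e^{-W(\eta)}>0$,
\eqref{eq:sides} provides a constant $\delta>0$ with $\sqrt q\ge\sqrt\rho+3\delta$. Also $\rho\le1$.

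\paragraph{Sparse vectors.}
We first check that, w.h.p.,
\begin{equation}\label{eq:sparse}
c_1\|x\|_2\le\|Xx\|_2/\sqrt n\le C_1\|x\|_2\qquad\text{whenever }\|x\|_0\le s:=2k+h .
\end{equation}
There are at most $(ep/s)^s\le e^{C_0n}$ supports, so (F2) gives the upper bound. For the lower
bound put $t=e^{-C_0-1}$, and take a $t/(2C_1)$-net of the unit sphere on each support. These nets
have $e^{C_0n+o(n)}$ points in total. By (F5), w.h.p.\ all of these points satisfy
$\|Xx\|_2\ge t\sqrt n$. Together with the upper bound, this gives \eqref{eq:sparse} with $c_1=t/2$.

\paragraph{Curvature on the cone.}
Let $\xi\le1/2$, let $\Delta\in\cC(\xi)$ with corresponding set $T$, and put $N=(S\cup T)^c$. The constants
$C$ below do not depend on $\xi$. By \eqref{eq:cone} and \eqref{eq:l1l2},
\begin{equation}\label{eq:tail}
\|\Delta_N\|_1/\sqrt k\le\|\Delta_S\|_2+C\xi\|\Delta\|_2 .
\end{equation}
Apply Lemma~\ref{lem:key} with $G=X_{S^c}$, $V$ the column span of $X_S$, $v=X_S\Delta_S$,
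$x=-\Delta_{S^c}$ and $B=T\setminus S$. By (F2), w.h.p.\ the smallest singular value of $X_S$ is at least
$(1-\delta)\sqrt n$. So w.h.p., for all such $\Delta$,
\[
\frac{\|X\Delta\|_2}{\sqrt n}+\sqrt\rho\,\frac{\|\Delta_N\|_1}{\sqrt k}
\ge(\sqrt q-2\delta)\|\Delta_S\|_2\ge(\sqrt\rho+\delta)\|\Delta_S\|_2 .
\]
Inserting \eqref{eq:tail} gives $\delta\|\Delta_S\|_2\le\|X\Delta\|_2/\sqrt n+C\xi\|\Delta\|_2$. Using
\eqref{eq:tail} once more,
\begin{equation}\label{eq:tail2}
\|\Delta_N\|_1/\sqrt k\le C\big(\|X\Delta\|_2/\sqrt n+\xi\|\Delta\|_2\big).
\end{equation}
Split $N$ into blocks $N_1,N_2,\dots$ of size $k$ (the last may be smaller), in decreasing order of
$|\Delta_j|$. Then $\sum_{i\ge2}\|\Delta_{N_i}\|_2\le\|\Delta_N\|_1/\sqrt k$. For $J=S\cup T\cup N_1$,
\eqref{eq:sparse} gives
\[
c_1\|\Delta_J\|_2\le\|X\Delta\|_2/\sqrt n+C_1\|\Delta_N\|_1/\sqrt k .
\]
Since $\|\Delta\|_2\le\|\Delta_J\|_2+\|\Delta_N\|_1/\sqrt k$, we conclude from \eqref{eq:tail2} that
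$\|\Delta\|_2\le C_2(\|X\Delta\|_2/\sqrt n+\xi\|\Delta\|_2)$ for a constant $C_2\ge1$. Fix $\xi=1/(2C_2)$.
Then (C-2) holds for every $A$, with $\kappa=1/(4C_2^2)$.

\paragraph{Noise.}
Let $r=h-k$ in case (a) and $r=0$ in case (b). For $A\supseteq S$ with $|A|=k+r$ and any $j$, the
matrix $\Pi=P_{A\setminus j}-P_{S\setminus j}$ is a projector of rank at most $r$ that is independent of
$(X_j,\eps)$. We have
\[
|X_j^\top(I-P_{A\setminus j})\eps|\le|X_j^\top(I-P_{S\setminus j})\eps|+\|\Pi X_j\|_2\|\Pi\eps\|_2 .
\]
Given $\eps$ and the other columns, $X_j^\top(I-P_{S\setminus j})\eps$ is a centered Gaussian with variance
at most $\|\eps\|_2^2$. W.h.p.\ $\|\eps\|_2^2\le4\sigma^2n$, so w.h.p.\ the first term is at most
$4\sigma\sqrt{n\log p}$ for all $j$. The second term vanishes if $r=0$. If $r\ge1$, use (F5) with
$x=(r+2)\log p$ and a union bound over at most $p^{r+1}$ pairs $(A,j)$. W.h.p.\ the second term is then
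at most $C\sigma r\log p$ for all pairs. The denominators in \eqref{eq:partial} are at least
$c_1^2n$ by \eqref{eq:sparse}. Hence, w.h.p., all such $A$ satisfy
\[
\max\big\{\|\nabla\cL(\hth^A)\|_\infty,\ \|\hth^A-\theta^*\|_\infty\big\}
\le C_3\sigma\Big(\sqrt{\frac{\log p}n}+\frac{r\log p}{n}\Big).
\]
If the constant $C$ of the theorem is large enough, the right side is at most $\xi\lambda$, and the
signal conditions of Theorem~\ref{thm:supp} in case (a) and of Theorem~\ref{thm:l2} in case (b) are
met. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}, part (2)}

We look for a set $I$ of $h$ irrelevant columns that achieves a smaller objective than every set
at a certain distance from it. We first establish this barrier under a tilted law in which $I$
is planted, and then transfer it to the true law. The transfer follows the method of
\citet{AC08}. The passage from a barrier to a local minimum is in the spirit of \citet{GZ17}.

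By changing signs of columns and rescaling $(y,\theta,\lambda)$, we may assume that $\theta_j^*=\mu>0$ on $S$
and $k\mu^2+\sigma^2=1$. Under the true law $\PP$, the pair $(y,X_{S^c})$ is then standard Gaussian. In the
present range, $\rho$ and $h\ell/n$ are bounded away from $0$ and $\infty$. So $q$ is bounded away from $0$
and $1$. Put $a=\sqrt{1-q}$.

Fix $h$ disjoint blocks in $S^c$, each of size $M=\lfloor(p-k)/h\rfloor$. Then $\log M=\ell/2+O(1)$. Let
$\cI$ be the family of the $M^h$ sets that consist of one index from each block. Write $\varphi_v$ for the
$N(0,vI_n)$ density. For $J\subseteq S^c$ with $|J|\le h$, put
\[
u_J:=\frac1{\sqrt h}\sum_{j\in J}X_j,\qquad v_J:=1-\frac{a^2|J|}{h},\qquad
\Lambda_J:=\frac{\varphi_{v_J}(y-au_J)}{\varphi_1(y)} .
\]
For $I\in\cI$ we have $v_I=q$, and expanding the squares shows that
$\Lambda_I=\varphi_q(u_I-ay)/\varphi_1(u_I)$. Hence $d\QQ_I:=\Lambda_I\,d\PP$ is a probability law. It differs
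from $\PP$ only in that $u_I\sim N(ay,qI_n)$ given $(X_S,\eps)$. Under $\QQ_I$, the columns outside
$S\cup I$ remain standard Gaussian and independent of $(y,X_S,X_I)$.

\begin{lemma}[Barrier under the planted law]\label{lem:barrier}
There are constants $c_*,c>0$ and an integer $d$ with $1\le d\le\omega\min\{h,k\}$ such that, for each
$I\in\cI$, the following event $\cB_I$ has $\QQ_I$-probability at least $1-e^{-cn}$:
\[
\|y-X\theta\|_2+\sqrt\ell\,\|\theta_{T^c}\|_1\ge(1+c_*)\sqrt{qn}
\qquad\text{for all }\theta\text{ and all }T\text{ with }|I\setminus T|=d .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: choice of $d$.} Put $\gamma=\sqrt{\ell/n}=\sqrt{\rho/k}$ and $d=\lceil\zeta k\rceil$ for a small
constant $\zeta>0$. Define
\[
m:=\sqrt q+\frac{ad\gamma}{\sqrt h}=\sqrt q\,(1+b_0d\gamma^2),\qquad
b_0:=\Big(\frac{e^{h\gamma^2}-1}{h\gamma^2}\Big)^{1/2}.
\]
The number $b_0$ is bounded, and $b_0^2\ge1+h\gamma^2/2$ keeps it bounded away from $1$. Moreover
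$d\gamma^2=\rho d/k$, and $q\le(1-\omega)\rho$ by \eqref{eq:sides}. So we can fix $\zeta$, and then $c_*>0$,
such that $d\le\omega\min\{h,k\}$ and
\begin{equation}\label{eq:choice}
\frac{mk}{k-d}\le\sqrt\rho,\qquad me^{-d\gamma^2}\ge(1+2c_*)\sqrt q .
\end{equation}

\emph{Step 2: a dual vector for a single row.} Under $\QQ_I$, the rows of $(y,X_S,X_I)$ are independent
copies of a centered Gaussian vector $(\mathsf y,(\mathsf x_j)_{j\in S\cup I})$. Let $\mathcal H$ be the span of
its coordinates, with covariance as the inner product and norm $\|\cdot\|$. Then $\|\mathsf y\|=1$, each of the
families $(\mathsf x_j)_{j\in S}$ and $(\mathsf x_i)_{i\in I}$ is orthonormal, and
\[
\ip{\mathsf x_j}{\mathsf y}=\mu,\qquad\ip{\mathsf x_i}{\mathsf y}=\frac a{\sqrt h},\qquad
\ip{\mathsf x_i}{\mathsf x_j}=\frac{\mu a}{\sqrt h}\qquad(j\in S,\ i\in I).
\]
Two facts follow. First, $\mathsf z:=(\mathsf y-ah^{-1/2}\sum_{i\in I}\mathsf x_i)/\sqrt q$ is a unit vector
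orthogonal to all $\mathsf x_i$ with $i\in I$, and $\ip{\mathsf z}{\mathsf y}=\sqrt q$. Second, for $j\in S$, the vector
$\mathsf x_j-\mu\mathsf y$ is orthogonal to $\mathsf y$ and to all $\mathsf x_i$ with $i\in I$.

Given $T$ with $|I\setminus T|=d$, let $s=|T\cap S|\le d$. Define $\mathsf g=\mathsf g_1+\mathsf g_2$ by
\[
\mathsf g_1=\mathsf z+\gamma\sum_{i\in I\setminus T}\mathsf x_i,\qquad
\mathsf g_2=\mu m\Big(\frac{s}{k-s}\sum_{j\in S\setminus T}\mathsf x_j-\sum_{j\in S\cap T}\mathsf x_j\Big).
\]
The first fact gives $\ip{\mathsf g_1}{\mathsf y}=m$, and the second then gives $\ip{\mathsf g_1}{\mathsf x_j}=\mu m$ for
$j\in S$. The coefficients of $\mathsf g_2$ sum to zero. So, by the second fact, $\mathsf g_2$ is orthogonal to
$\mathsf y$, to all $\mathsf x_i$ with $i\in I$, and to $\mathsf g_1$. Therefore $\ip{\mathsf g}{\mathsf y}=m$ and
\[
\ip{\mathsf g}{\mathsf x_j}=
\begin{cases}
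0,&j\in(S\cup I)\cap T,\\
\gamma,&j\in I\setminus T,\\
\mu mk/(k-s),&j\in S\setminus T.
\end{cases}
\]
The last value is at most $\gamma$, by \eqref{eq:choice} and $\mu\le k^{-1/2}$. It follows that
\[
1\le\|\mathsf g\|^2=1+d\gamma^2+\mu^2m^2\frac{sk}{k-s}\le1+(d+s)\gamma^2\le e^{(d+s)\gamma^2}.
\]
For any $\theta$, the element $\mathsf v=\mathsf y-\sum_{j\in S\cup I}\theta_j\mathsf x_j$ satisfies
\begin{equation}\label{eq:pop}
\|\mathsf g\|\,\|\mathsf v\|\ge\ip{\mathsf g}{\mathsf v}\ge m-\gamma\|\theta_{(S\cup I)\setminus T}\|_1 .
\end{equation}

\emph{Step 3: passing to the sample.} Fix a constant $\delta\in(0,1)$ with $2\delta m\le c_*\sqrt q$. Apply (F2)
to the samples of an orthonormal basis of $\mathcal H$. Except with exponentially small probability,
$v=y-\sum_{j\in S\cup I}\theta_jX_j$ satisfies $\|v\|_2\ge(1-\delta)\sqrt n\,\|\mathsf v\|$ for all $\theta$.

Next apply Lemma~\ref{lem:key} with $G=X_{(S\cup I)^c}$, with $V$ the span of $(y,X_S,X_I)$, and with
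$B=T\setminus(S\cup I)$, which has $d-s$ elements. Except with exponentially small probability, for all
$\theta$ and $T$,
\[
\frac{\|y-X\theta\|_2}{\sqrt n}+\gamma\|\theta_{(S\cup I\cup T)^c}\|_1\ge t\,\|\mathsf g\|\,\|\mathsf v\|,
\qquad t:=\frac{e^{-(d-s)\gamma^2/2}-2\delta}{\|\mathsf g\|}.
\]
Here $0<e^{-d\gamma^2}-2\delta\le t\le1$. Add $\gamma\|\theta_{(S\cup I)\setminus T}\|_1$ to both sides, and use
\eqref{eq:pop} and \eqref{eq:choice}. This gives
\[
\frac{\|y-X\theta\|_2}{\sqrt n}+\gamma\|\theta_{T^c}\|_1\ge tm\ge m(e^{-d\gamma^2}-2\delta)\ge(1+c_*)\sqrt q .
\qedhere
\]
\end{proof}

The next lemma says that, under the true law, some $I\in\cI$ fits $y$ as well as a planted set would.
It is a version of the rate-distortion theorem for sparse regression codes \citep{VT17}. We give a
proof that covers our range of parameters, using the concentration device of \citet{Fri90}.

\begin{lemma}\label{lem:cover}
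For each $\delta>0$, w.h.p.\ under $\PP$ we have
$f:=\min_{I\in\cI}\|y-au_I\|_2\le(1+\delta)\sqrt{qn}$.
\end{lemma}

\begin{proof}
Fix $\alpha>0$ and $I\in\cI$, and work under $\QQ_I$. For $J\subseteq I$ we have $y\sim N(0,I_n)$,
$y-au_J\sim N(0,v_JI_n)$, and
\begin{equation}\label{eq:loglik}
\log\Lambda_J=-\frac n2\log v_J+\frac{\|y\|_2^2}{2}-\frac{\|y-au_J\|_2^2}{2v_J}.
\end{equation}
By concavity of the logarithm, $\log v_J\ge(|J|/h)\log q=-|J|\ell/n$. Each of the last two terms in
\eqref{eq:loglik} is half of a $\chi^2_n$ variable, and there are only $2^h=e^{o(n)}$ sets $J$. So w.h.p.\
$\Lambda_J\le e^{|J|\ell/2+\alpha n}$ for all $J\subseteq I$.

Let $Z=M^{-h}\sum_{I'\in\cI}\Lambda_{I'}$. Integrating out the columns in $I'\setminus I$ is a Gaussian
convolution, and it turns $\Lambda_{I'}$ into $\Lambda_{I'\cap I}$. At most $M^{h-|J|}$ sets $I'$ satisfy
$I'\cap I=J$. Hence, w.h.p.,
\[
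\E_{\QQ_I}[Z\mid y,X_I]\le\sum_{J\subseteq I}M^{-|J|}\Lambda_J\le e^{O(h)+\alpha n}.
\]
By Markov's inequality, w.h.p.\ $Z\le e^{2\alpha n}$. Also w.h.p.\
$f\le\|y-au_I\|_2\le f_0:=(1+\delta/2)\sqrt{qn}$. These estimates do not depend on $I$. Averaging over $I$
gives $\E_\PP[Z\,\mathbf 1\{Z\le e^{2\alpha n},\,f\le f_0\}]\ge1/2$, and so $\PP(f\le f_0)\ge e^{-2\alpha n}/2$.

The function $f$ is $\sqrt2$-Lipschitz in $(y,X_{S^c})$. By (F1), this lower bound forces
$\E_\PP f\le f_0+\sqrt{8\alpha n+4\log2}$. Choose $\alpha$ so small that the last term is at most
$\delta\sqrt{qn}/4$. A second application of (F1) completes the proof.
\end{proof}

We also need the $\ell_1$ quotient property of Gaussian matrices \citep[see][]{Woj10}, with its sharp
constant.

\begin{lemma}\label{lem:quot}
For each $\delta\in(0,1)$, w.h.p.\ under $\PP$ every $v\in\R^n$ can be written as $v=Xx$ with
$\|x\|_1\le\|v\|_2/((1-\delta)\sqrt\ell)$.
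\end{lemma}

\begin{proof}
By duality, it suffices to show that $\|X^\top u\|_\infty\ge(1-\delta)\sqrt\ell$ for all unit vectors $u$. For
fixed $u$, the number of $j$ with $|X_j^\top u|>(1-\delta/2)\sqrt\ell$ is binomial. By the Gaussian tail lower
bound, its mean is at least a constant times
\[
p\,e^{-(1-\delta/2)\ell/2}/\sqrt\ell=k\,e^{\delta\ell/4}/\sqrt\ell .
\]
This is of larger order than $n=O(k\ell)$. By Chernoff's bound and (F5), w.h.p.\ every point of a
$\delta/7$-net of the sphere has at least $n$ such indices $j$.

Since $n\ge k$, there are at most $e^{n\ell}$ sets $J$ of $n$ columns. By (F2), w.h.p.\ each $X_J$ has operator
norm at most $3\sqrt{n\ell}$. Now move from a net point to a unit vector within distance $\delta/7$. The $n$
large inner products change by at most $\frac37\delta\sqrt{n\ell}$ in Euclidean norm. So one of them changes
by less than $\delta\sqrt\ell/2$.
\end{proof}

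\paragraph{Transfer to the true law.}
Take $c_*$, $c$ and $d$ from Lemma~\ref{lem:barrier}. Fix $\delta\in(0,1)$ with $\delta\le c/4$ and
$(1+\delta)/(1-\delta)<1+c_*$, and put $z_0=(1+\delta)\sqrt{qn}$. Let $\mathcal E_I$ be the event that
$\|y-au_I\|_2\le z_0$ and $\|y\|_2^2\ge(1-\delta)n$. On $\mathcal E_I$, formula \eqref{eq:loglik} gives
$\log\Lambda_I\ge h\ell/2-2\delta n$. Therefore
\[
\sum_{I\in\cI}\PP(\mathcal E_I\setminus\cB_I)\le M^he^{-h\ell/2+2\delta n}e^{-cn}\le e^{O(h)-cn/2}\to0 .
\]
By Lemma~\ref{lem:cover}, w.h.p.\ some $\mathcal E_I$ occurs. So w.h.p.\ there is an $I\in\cI$ for which
$\mathcal E_I$, $\cB_I$ and the conclusion of Lemma~\ref{lem:quot} all hold. None of these events involves
$\lambda$. We fix such an $I$ and an arbitrary $\lambda>0$.

\paragraph{A barrier for the objective.}
Let $\Phi(T)=\min_\theta F_T(\theta)$. The minimum is attained, because projecting out the columns in $T$
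leaves a Lasso problem. Define
\[
H(z):=\min_{0\le t\le1}\Big\{\frac{t^2z^2}{2n}+\frac{\lambda(1-t)z}{\sqrt\ell}\Big\}.
\]
The ratio $H(z)/z$ is positive and nondecreasing for $z>0$.

Write $y-au_I=Xx$ as in Lemma~\ref{lem:quot}. Evaluating $F_I$ at $ah^{-1/2}\mathbf 1_I+(1-t)x$ and
minimizing over $t$ gives $\Phi(I)\le H(z_0)/(1-\delta)$. In the other direction, let $|I\setminus T|=d$, let
$\theta$ be arbitrary, and put $z=\|y-X\theta\|_2+\sqrt\ell\,\|\theta_{T^c}\|_1$. The choice
$t=\|y-X\theta\|_2/z$ shows that $F_T(\theta)\ge H(z)$, and $\cB_I$ gives $z\ge(1+c_*)z_0/(1+\delta)$. Hence
\begin{equation}\label{eq:wall}
\Phi(T)\ge\frac{1+c_*}{1+\delta}\,H(z_0)>\Phi(I)\qquad\text{whenever }|I\setminus T|=d .
\end{equation}

\paragraph{The local minimum.}
Let $T_0$ minimize $\Phi$ over the sets with $|I\setminus T|\le d$, and let $\tth$ minimize $F_{T_0}$. Let $T$ be
any top set of $\tth$. Pass from $T_0$ to $T$ by exchanging, one at a time, an element of $T_0\setminus T$ for
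an element of $T\setminus T_0$. No exchange increases the penalty at $\tth$. So every set $T'$ on this path,
including both ends, satisfies
\[
\Phi(T')\le F_{T'}(\tth)\le\Phi(T_0)\le\Phi(I).
\]
By \eqref{eq:wall}, none of these sets has $|I\setminus T'|=d$. This number starts at a value at most $d$
and changes by at most one per exchange, so $|I\setminus T|<d$.

The choice of $T_0$ now gives $\Phi(T)\ge\Phi(T_0)\ge F_T(\tth)$, so $\tth$ minimizes $F_T$. By
\eqref{eq:locmin}, $\tth$ is a local minimum. Finally, $I$ is disjoint from $S$, so each top set $T$ of $\tth$
satisfies
\[
|T\cap S|\le|T\setminus I|=|I\setminus T|<d\le\omega\min\{h,k\}.
\]
This proves part (2). \qed

\end{document}
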